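# Smooth uniform endomorphisms which are not isomorphic to a Bernoulli shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman and Rudolph asked whether a smooth uniformly $p$-to-one endomorphism can have a Bernoulli natural extension without being isomorphic to a one-sided Bernoulli shift. We give real analytic, volume preserving examples on the four-torus. They belong to a family of skew products whose fibre map is a Jordan block of size $d$. All of these have Bernoulli natural extensions and standard filtrations, and for an open dense set of cocycles there is a sharp transition. When $d\le2$ the map is one-sided Bernoulli. When $d\ge3$ it is not, and every measurable isomorphism between two such maps is a smooth diffeomorphism.

## 1. Introduction

Ornstein's theory [O] shows that a chaotic diffeomorphism, viewed as a measure-preserving map, often remembers nothing but its entropy. Hoffman and Rudolph [HR1] built the corresponding theory for *uniformly $p$-to-one endomorphisms*. These are the maps of entropy $\log p$ for which almost every point has $p$ preimages, each of conditional probability $1/p$. Call such a map *one-sided Bernoulli* if it is isomorphic to $x\mapsto px$ on $\mathbb T=\mathbb R/\mathbb Z$. They proved that this is equivalent to the *tree very weak Bernoulli* (tree v.w.B.) condition, which strengthens the very weak Bernoulli condition on the natural extension. Their paper closes by asking whether the two conditions can differ for a smooth map.

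We show that they can, and that where they differ the isomorphism theorem may be replaced by complete rigidity. For a smooth $F:\mathbb T\to\mathbb R$ and $d\ge1$, define a volume preserving, uniformly $p$-to-one map of $\mathbb T^{d+1}$ by
$$T_{F,d}(x,y_1,\dots,y_d)=(px,\;y_1+F(x),\;y_2+y_1,\;\dots,\;y_d+y_{d-1}).$$
Suppose $F$ is not cohomologous to a constant. Then for every $d$ the natural extension of $T_{F,d}$ is the Bernoulli shift of entropy $\log p$, and the filtration $(T_{F,d}^{-n}\mathcal B)_{n\ge0}$ is standard in the sense of Vershik. Neither invariant distinguishes any of these maps from the one-sided shift. For $d\le2$ the map is in fact one-sided Bernoulli.

For every $p$, every $F$ in an open dense set and every $d\ge3$, the map $T_{F,d}$ is not one-sided Bernoulli. Moreover, **every measurable isomorphism between two such maps agrees almost everywhere with a smooth diffeomorphism**, which is real analytic if the maps are. An explicit example, for any sufficiently large $p$, is
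$$(x,y,z,w)\mapsto(px,\;y+\cos2\pi x,\;z+y,\;w+z).$$
The same conclusions hold for every $F$ not cohomologous to a constant once $d$ is large. They also hold for an open dense set of cocycles when the Jordan block is replaced by any unipotent matrix $A$ with $(A-I)^2\ne0$. Theorems 5.3, 8.3 and 8.4 contain the precise statements.

The idea is as follows. A matching of two trees of preimages must commit itself before it knows which branch will be followed. Each time it realigns the first coordinates of two points, it adds a random error to their fibre coordinates. The shear amplifies this error, so the points stay together for $L$ more steps with probability about $L^{-(d-1)}$. For $d\le2$ the mean time spent together is infinite, and for $d\ge3$ it is finite. In the second case a matching that makes few mistakes can hardly ever realign, and this constrains every isomorphism.

Section 2 describes tree matchings as couplings of backward chains. Section 3 estimates the random error. Section 4 proves the gap lemma, which is the main tool, and Section 5 deduces the rigidity theorem from it. Section 6 identifies the natural extension and the filtration. Section 7 treats the critical case $d=2$, and Section 8 verifies the hypotheses in examples.

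Smooth uniform maps known to be one-sided Bernoulli include isometric extensions with summable cocycles [HR1] (this is our case $d=1$), rational maps [HH], and expanding maps and certain of their toral extensions [M]. Linear toral endomorphisms cannot answer the question, since the ergodic uniform ones are expanding; see [Le] for the linear theory. Uniform endomorphisms that have Bernoulli natural extensions but are not one-sided Bernoulli were constructed abstractly in [HR2] and [H]. We know of no earlier smooth example. Classical rigidity results for endomorphisms, such as [SS] and [BH], exploit the Jacobian, which is constant here.

Several of our tools have precedents. The use of polynomial divergence to control a measurable isomorphism goes back to Ratner [Ra]. Kanigowski, Rodriguez Hertz and Vinhage [KRV] used shear to destroy the two-sided Bernoulli property, which our maps retain. The slopes of Section 3 come from Tsujii [T] and Faure [F], and the genericity we need is a theorem of Nakano, Tsujii and Wittsten [NTW]. Lemma 7.1 adapts the method of Dolgopyat [D] and Tsujii. That adapted couplings of iterated integrals are inefficient was observed for diffusions by Banerjee and Kendall [BK].

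## 2. Backward chains

This section fixes notation and restates the criterion of [HR1] probabilistically.

Fix $p\ge2$. We write $\|t\|$ for the distance from $t$ to $\mathbb Z$, $e(t)=e^{2\pi it}$, and $\lambda$ for Lebesgue measure on any torus. *Smooth* means $C^r$ for a fixed $r\ge2$; we allow $r=\infty$ and the real analytic class. The letter $C$ denotes constants that may change from line to line.

**Definition 2.1.** A *unipotent skew product* is a map of $X=\mathbb T\times\mathbb T^k$ of the form
$$T(x,y)=(px,\;Ay+f(x)),$$
where $A\in GL_k(\mathbb Z)$ is unipotent and $f:\mathbb T\to\mathbb R^k$ is smooth.

Such a map preserves $\lambda$. Each point has one preimage over each of the $p$ preimages of its first coordinate, and these are equally likely. In a suitable basis $A$ is triangular, so $T$ arises from $x\mapsto px$ by $k$ successive circle extensions. Hence $T$ has entropy $\log p$ and is uniformly $p$-to-one.

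A *backward orbit* is a sequence $u_n=(x_n,y_n)$ with $Tu_{n+1}=u_n$. We always extend it to negative indices by $u_{-n}=T^nu_0$.

**Definition 2.2.** A *backward chain* for a filtration $(\mathcal G_n)_{n\ge0}$ is an adapted random backward orbit such that, given $\mathcal G_n$, the point $u_{n+1}$ is uniform on $T^{-1}u_n$. A *one-sided coupling* is a pair of backward chains for the same filtration.

If $u_0$ has law $\lambda$, then so has every $u_n$, and we call the chain *stationary*. Two couplings will recur. In the *independent* coupling the chains choose their preimages independently. In the *synchronous* coupling we write $x'_0=x_0+\Delta$ with $\Delta\in(-\frac12,\frac12]$ and set $x'_n=x_n+p^{-n}\Delta$, which determines $u'_n$.

The tree distance of [HR1], for the identity function on $X$, is
$$\bar t_N(u,u')=\min\frac1N\sum_{n=1}^N\mathbb E\operatorname{dist}(u_n,u'_n),$$
the minimum being over one-sided couplings that start at $(u,u')$. In [HR1] the minimum is over tree automorphisms. The two agree, by backward induction and because a doubly stochastic matrix is an average of permutation matrices. Theorem 5.5 and Lemma 2.5 of [HR1] give the following criterion.

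**Theorem 2.3** (Hoffman and Rudolph). *$T$ is one-sided Bernoulli if and only if it is tree v.w.B., that is, $\iint\bar t_N\,d\lambda\,d\lambda\to0$.*

A factor map is *tree adapted* if it is injective on the set of preimages of almost every point. Isomorphisms are tree adapted. A tree adapted factor map between unipotent skew products takes stationary backward chains to stationary backward chains for the same filtration.

We write characters of $\mathbb T^k$ as integer row vectors $\chi$. Put $Ug=g\circ T$, so that $(U-1)(\chi y)=\chi(A-I)y+\chi f(x)$. If $\chi(A-I)^d=0$, then $(U-1)^d(\chi y)=F_\chi(x)$, where
$$F_\chi=\sum_{i=0}^{d-1}(U-1)^{d-1-i}\,\chi(A-I)^if. \tag{2.1}$$
With $\nabla a_n=a_n-a_{n-1}$, every backward orbit therefore satisfies
$$\nabla^d(\chi y_n)=(-1)^dF_\chi(x_n)\pmod 1. \tag{2.2}$$
For $T_{F,d}$ and the character given by the last coordinate, $F_\chi=F$.

## 3. Slopes

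Here we study the displacement produced in the fibre by a synchronous coupling.

Let $F:\mathbb T\to\mathbb R$ be smooth. For a backward orbit $\hat x=(x_n)$ of $x\mapsto px$ and $\Delta\in\mathbb R$, put
$$D_F(\hat x,\Delta)=\sum_{j\ge1}\big[F(x_j+p^{-j}\Delta)-F(x_j)\big],\qquad G_F(\hat x)=\sum_{j\ge1}p^{-j}F'(x_j).$$
We call $G_F$ the *slope*. With $M=\|F'\|_\infty/(p-1)$,
$$|G_F|\le M,\qquad|D_F|\le M|\Delta|,\qquad|D_F-\Delta G_F|\le\|F''\|_\infty\Delta^2. \tag{3.1}$$
Write $\mathbb P_x$ for the law of the backward chain from $x$, and $\hat x^{(n)}=(x_n,x_{n+1},\dots)$.

**Definition 3.1.** Let $\alpha(F)$ be the supremum of those $\alpha\ge0$ for which there is a $C$ with $\mathbb P_x(G_F\in J)\le C|J|^\alpha$ for all $x$ and all intervals $J$.

Clearly $\alpha(F)\le1$, and $\alpha(tF)=\alpha(F)$ for $t\neq0$.

**Lemma 3.2.** *Suppose that for some $m\ge1$ and $\alpha>0$,*
$$\mathbb P_x\big(|G_F-a|\le4Mp^{-m}\big)\le p^{-\alpha m}\qquad\text{for all }x\text{ and }a. \tag{3.2}$$
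*Then $\alpha(F)\ge\alpha$, and for all $x$, $a$, $\delta>0$ and $0<|\Delta|\le1$,*
$$\mathbb P_x\big(\|D_F(\hat x,\Delta)-a\|\le\delta\big)\le C(\delta/|\Delta|)^\alpha. \tag{3.3}$$
*In particular (3.3) holds for every $0<\alpha<\alpha(F)$.*

*Proof.* Let $W$ be either $D_F(\hat x,\Delta)/\Delta$ or $G_F(\hat x)$, and let $W_n$ be the $n$th partial sum of its series. By (3.1),
$$|W-W_n|\le Mp^{-n},\qquad|W-W_n-p^{-n}G_F(\hat x^{(n)})|\le\|F''\|_\infty p^{-2n}.$$
The event $E_n=\{|W_n-a|\le2Mp^{-n}\}$ depends only on $x_0,\dots,x_n$. On $E_{n+m}$ we have $|W-a|\le3Mp^{-n-m}$, and so
$$|G_F(\hat x^{(n)})-p^n(a-W_n)|\le3Mp^{-m}+\|F''\|_\infty p^{-n}.$$
This is at most $4Mp^{-m}$ for $n\ge n_0$, where $n_0$ depends only on $F$ and $m$. For such $n$, (3.2) gives $\mathbb P_x(E_{n+m}\mid x_0,\dots,x_n)\le p^{-\alpha m}$.

If $|W-a|\le Mp^{-N}$, then $E_n$ holds for all $n\le N$. Using $n=n_0+m,\,n_0+2m,\dots$, we see that this has probability at most $Cp^{-\alpha N}$. Since $D_F$ is bounded, reduction modulo 1 costs only a constant factor. This proves both assertions. Finally, (3.2) holds for large $m$ whenever $\alpha<\alpha(F)$. ∎

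Call $F$ *degenerate* if it is cohomologous to a constant, that is, $F(x)=h(px)-h(x)+c$ with $h:\mathbb T\to\mathbb R$ of class $C^1$. Let $\operatorname{osc}_F(x)$ be the difference between the largest and smallest slopes of backward orbits from $x$.

**Lemma 3.3.** *If $F(x)=h(px)-h(x)+c \pmod 1$ for a $C^1$ map $h:\mathbb T\to\mathbb T$, then $\operatorname{osc}_F\equiv0$. If $\operatorname{osc}_F\equiv0$, then $F$ is degenerate. If $\operatorname{osc}_F\not\equiv0$, then $\alpha(F)>0$.*

*Proof.* In the first case the series telescopes to $G_F(\hat x)=h'(x_0)$.

In general $pG_F(px_0,x_0,x_1,\dots)=F'(x_0)+G_F(\hat x)$. If $\operatorname{osc}_F\equiv0$, then $G_F=g(x_0)$ with $g$ continuous, and $F'(x)=pg(px)-g(x)$. Thus $g$ has mean zero, and its primitive serves as $h$.

The function $\operatorname{osc}_F$ is continuous, and $\operatorname{osc}_F(px)\ge\operatorname{osc}_F(x)/p$. If it is positive somewhere, it is positive on an interval, and hence everywhere. Choose $m$ with $12Mp^{-m}<\min\operatorname{osc}_F$. For any $x$ and $a$, some backward orbit from $x$ has $|G_F-a|>6Mp^{-m}$. All orbits sharing its first $m$ steps have $|G_F-a|>4Mp^{-m}$. So the left side of (3.2) is at most $1-p^{-m}$, and Lemma 3.2 applies. ∎

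We also need a form of Livšic's regularity theorem [Li].

**Lemma 3.4.** *If $g:\mathbb T\to\mathbb T$ is smooth, $h:\mathbb T\to\mathbb T$ is measurable, and $h(px)-h(x)=g(x)$ a.e., then $h$ agrees a.e. with a smooth map.*

*Proof.* Let $\hat x$ be a stationary chain and fix $t$. The difference $h(x_0+t)-h(x_0)$ is the $n$th partial sum of $D_g(\hat x,t)$ plus $h(x_n+p^{-n}t)-h(x_n)$. Translation is continuous in measure, so the last term tends to 0 in probability. Hence $h(x_0+t)=h(x_0)+D_g(\hat x,t)$ almost surely. By Fubini's theorem this holds for some $\hat x$ and almost every $t$. The series $D_g(\hat x,t)$ is smooth in $t$, since it converges locally uniformly with its derivatives, and on a complex strip in the analytic case. ∎

## 4. The gap lemma

We now show that, when the shear is strong enough, two chains that are usually close are unlikely ever to be far apart in the base.

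**Definition 4.1.** A unipotent skew product is *strongly sheared* if there are $d$ and $\chi$ with $\chi(A-I)^d=0$ and $(d-1)\,\alpha(F_\chi)>1$.

Throughout this section $T$ is strongly sheared and $F=F_\chi$. We fix $\alpha<\alpha(F)$ with $\beta=(d-1)\alpha>1$, and put $\varepsilon_0=2^{-d-5}/p$. By a *polynomial* we mean a map $q:\mathbb Z\to\mathbb T$ with $\nabla^dq=0$. Its *leading coefficient* is the constant $\nabla^{d-1}q$.

**Lemma 4.2.** *Let $L\ge4d$. Suppose a polynomial $q$ satisfies $\|q(j)\|\le2^{-d-2}$ for all $0\le j<L$, with at most $2^{-d-1}L$ exceptions. Then its leading coefficient $b$ satisfies $\|b\|\le(4d/L)^{d-1}$.*

*Proof.* Let $H=\lfloor L/2d\rfloor\geq L/4d$ and take $1\le h_1,\dots,h_{d-1}\le H$. For at least $L/2$ values of $j$, all the points $j+\sum_{i\in I}h_i$, with $I\subset\{1,\dots,d-1\}$, lie in $[0,L)$. For at most $L/4$ of these values is one of the points exceptional. Take any other $j$. The alternating sum of $q$ over its $2^{d-1}$ points is $\pm h_1\cdots h_{d-1}b$, and so $\|h_1\cdots h_{d-1}b\|\le1/8$.

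If $\|h\gamma\|\le1/8$ for all $1\le h\le H$, then induction on $h$ gives $\|H\gamma\|=H\|\gamma\|$. Applying this to each $h_i$ in turn yields $H^{d-1}\|b\|\le1/8$. ∎

For the rigidity theorem we must compare two chains up to a correction in the fibre. Let $(u_n,u'_n)$ be a one-sided coupling. Let $(R_n)_{n\ge0}$ be a nonrandom sequence in $\mathbb T$. Let $(Z_n)_{n\in\mathbb Z}$ be an adapted sequence in $\mathbb T$, measurable with respect to $\mathcal G_0$ for $n\le 0$, such that
$$\|\nabla^dZ_n\|\le\kappa p^{-n}\qquad(n\ge1)$$
for a constant $0\le\kappa\le1$. Put
$$\zeta_n=\chi y'_n-\chi y_n-Z_n.$$
A time $n\ge0$ is *far* if $\|x'_n-x_n\|>\varepsilon_0$. It is *bad* if it is far or $\|\zeta_n-R_n\|>\varepsilon_0$. Let $\sigma$ be the first far time.

Since $p\varepsilon_0<1/2$, the small representative of $x'_n-x_n$ is divided by $p$ whenever one passes between consecutive times that are not far. In particular, the coupling is synchronous on the event $\sigma=\infty$.

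**Lemma 4.3** (gap lemma). *Suppose that $\kappa=0$ or $R\equiv0$. Then for every $N\geq1$,*
$$\mathbb P(\sigma\le N)\le C\Big(\kappa^\alpha+\frac1N\sum_{n=0}^{2N-1}\mathbb P(n\text{ is bad})\Big),$$
*where $C$ depends only on $T$, $\chi$, $d$ and $\alpha$. Consequently*
$$\mathbb P(\sigma<\infty)\le C\Big(\kappa^\alpha+\sup_{n\ge0}\mathbb P(n\text{ is bad})\Big). \tag{4.1}$$

*Proof.* Let $\mathcal N$ be the number of bad times in $[0,2N)$. A *run* is a maximal interval of times in $[\sigma,2N)$ none of which is far. Each run is preceded by a far time, so there are at most $\mathcal N$ runs. A run of length $\ell$ is *clean* if it contains at most $2^{-d-4}\ell$ bad times. The runs that are not clean have total length at most $2^{d+4}\mathcal N$. We will show that clean runs are short on average.

Suppose a run starts at time $n$. This is an event in $\mathcal G_n$. Write $x'_n=x_n+\Delta$ with $|\Delta|\le\varepsilon_0$. Since $n-1$ is far, $|\Delta|>\varepsilon_0/p$. For all $j\ge1$, whether or not $n+j$ belongs to the run, define
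$$c_j=(-1)^d\big[F(x_{n+j}+p^{-j}\Delta)-F(x_{n+j})\big]-\nabla^dZ_{n+j},$$
using the small real representative of the last term. Then $|c_j|\le Cp^{-j}$. By (2.2), $\nabla^d\zeta_{n+j}=c_j$ while the run lasts.

Summing tails $d$ times gives real numbers $s_j$, for $j\ge1-d$, with
$$\nabla^ds_j=c_j\quad(j\ge1),\qquad|s_j|\le Cp^{-j},\qquad\nabla^{d-1}s_0=-\sum_{j\ge1}c_j.$$
While the run lasts, $\zeta_{n+j}-s_j$ therefore agrees with a polynomial $q(j)$. Its leading coefficient is $b=\nabla^{d-1}\zeta_n+\sum_{j\geq1}c_j$, so
$$\big\|b-\nabla^{d-1}\zeta_n-(-1)^dD_F(\hat x^{(n)},\Delta)\big\|\le\kappa p^{-n}.$$
Both $\Delta$ and $\nabla^{d-1}\zeta_n$ are $\mathcal G_n$-measurable. Given $\mathcal G_n$, the orbit $\hat x^{(n)}$ has law $\mathbb P_{x_n}$. Hence (3.3) gives, for each fixed $a\in\mathbb T$ and $\delta>0$,
$$\mathbb P\big(\|b-a\|\le\delta\mid\mathcal G_n\big)\le C(\delta+\kappa p^{-n})^\alpha. \tag{4.2}$$

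Let $L_0$ be a large constant, and let $L$ range over the numbers $2^iL_0$, $i\ge0$. Say that the run has *scale* $L$ if $L\le\ell<2L$. We have $|s_j|\le\varepsilon_0$ for all but a bounded number of $j$. So if the run is clean and has scale $L$, then
$$\|q(j)-R_{n+j}\|\le2\varepsilon_0\quad\text{for all }0\le j<L,\text{ with at most }2^{-d-2}L\text{ exceptions.} \tag{4.3}$$
Let $Q(n,L)$ be the set of leading coefficients of all polynomials satisfying (4.3). This set is not random. Lemma 4.2, applied to the difference of two such polynomials, shows that its diameter is at most $(4d/L)^{d-1}$.

Call a clean run of scale $L$ starting at $n$ *exceptional* if $L^{-(d-1)}\le\kappa p^{-n}$. There are no exceptional runs when $\kappa=0$. When $R\equiv0$, every $Q(n,L)$ contains $0$, so an exceptional run starting at $n$ has $\|b\|\le C\kappa p^{-n}$, whatever its scale. By (4.2), an exceptional run occurs with probability at most $\sum_nC(\kappa p^{-n})^\alpha\le C\kappa^\alpha$.

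Call all other clean runs *ordinary*. By (4.2) and the bound on the diameter of $Q(n,L)$, the run starting at $n$ is ordinary of scale $L$ with conditional probability at most $CL^{-\beta}$. Its conditional expected contribution to the total length of the ordinary runs is thus at most
$$L_0+\sum_{L=2^iL_0}2L\cdot CL^{-\beta}\le C.$$
This is where $\beta>1$ is used. Summing over $n$, the expected total length of the ordinary runs is at most $C\,\mathbb E\mathcal N$.

If $\sigma\le N$ and no run is exceptional, then the far times, the unclean runs and the ordinary runs together cover at least $N$ times. The expected number of times they cover is at most $C\,\mathbb E\mathcal N$. Markov's inequality gives the first assertion, and letting $N\to\infty$ gives (4.1). ∎

**Corollary 4.4.** *A strongly sheared skew product is not tree v.w.B., and so is not one-sided Bernoulli.*

*Proof.* Start any one-sided coupling from points with $\|x'-x\|>\varepsilon_0$, and take $R=Z=0$ and $\kappa=0$. Then $\sigma=0$. At a bad time the distance between $u_n$ and $u'_n$ is at least a fixed positive constant. The gap lemma gives $1\le C(1/N+\bar t_{2N}(u,u'))$. These starting pairs have positive measure, so Theorem 2.3 applies. ∎

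## 5. The rigidity theorem

We apply the gap lemma twice, first to a displacement in the fibre and then to a displacement in the base.

Throughout this section $T(x,y)=(px,Ay+f(x))$ is strongly sheared, with $\chi$, $d$ and $F=F_\chi$ as above. The map $S(x,y)=(px,A_0y+f_0(x))$ is a weakly mixing unipotent skew product on $\mathbb T\times\mathbb T^{k_0}$, and $\phi$ is a tree adapted factor map from $S$ to $T$. For a point $u$ and a fibre vector $v$, we write $u+v$ for translation in the fibre.

**Lemma 5.1.** *There are an integer matrix $B$ and measurable maps $\psi$ and $h$ such that $\phi(x,y)=(\psi(x),By+h(x))$ a.e.*

*Proof.* Let $V_j=\ker(A_0-I)^j\subset\mathbb R^{k_0}$. We prove by induction on $j$ that for each $v\in V_j$ there is $b(v)\in\mathbb T^k$ with
$$\phi(u+v)=\phi(u)+b(v)\quad\text{for a.e. }u. \tag{5.1}$$
This is trivial for $j=0$. The vectors satisfying (5.1) form a group, so in the inductive step it suffices to treat small $v\in V_{j+1}$.

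Let $u_n$ be a stationary backward chain for $S$. Then $u'_n=u_n+A_0^{-n}v$ is another, for the same filtration. The vector $w_n=A_0^{-n}v-v$ lies in $V_j$, so
$$\phi(u'_n)=\phi(u_n+v)+b(w_n).$$
Apply the gap lemma to the coupling $(\phi(u_n),\phi(u'_n))$, with $R_n=\chi b(w_n)$, $Z=0$ and $\kappa=0$. Write
$$\phi(u+v)-\phi(u)=(\delta(u),\gamma(u))\in\mathbb T\times\mathbb T^k.$$
Time $n$ is bad exactly when $\|\delta(u_n)\|>\varepsilon_0$ or $\|\chi\gamma(u_n)\|>\varepsilon_0$. The probability of this does not depend on $n$, and it tends to 0 with $v$. By (4.1), $\mathbb P(\sigma=\infty)>0$ for small $v$. On this event $\|\delta(u_n)\|\le p^{-n}\varepsilon_0$ for all $n$. Since each $u_n$ has law $\lambda$, the set $\{\delta=0\}$ has positive measure.

Next,
$$\phi(Su+v)=T\phi(u+A_0^{-1}v)=T\big(\phi(u+v)+b(w_1)\big).$$
The first coordinate gives $\delta\circ S=p\delta$, so $\delta=0$ a.e. by ergodicity. The second coordinate then gives
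$$\gamma\circ S=A\gamma+Ab(w_1).$$
If $\rho$ is a character for which $\rho(A-I)\gamma$ is constant, this makes $e(\rho\gamma)$ an eigenfunction of $S$. By weak mixing $\rho\gamma$ is then constant. Induction on the least $i$ with $\rho(A-I)^i=0$ shows that $\rho\gamma$ is constant for every $\rho$. This proves (5.1).

The resulting homomorphism $b:\mathbb R^{k_0}\to\mathbb T^k$ is continuous, because translation is continuous in measure, and it vanishes on $\mathbb Z^{k_0}$. It is therefore given by an integer matrix $B$. The map $\phi(x,y)-(0,By)$ is invariant under all fibre translations, so it is a.e. a function of $x$. ∎

The relation $\phi S=T\phi$ now reads
$$\psi(px)=p\psi(x),\qquad BA_0=AB,\qquad h(px)-Ah(x)=f(\psi(x))-Bf_0(x). \tag{5.2}$$
The map $\psi$ preserves $\lambda$. It is tree adapted, because the preimages of a point under $T$ have distinct first coordinates. So far it could be any measurable automorphism of the one-sided shift.

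**Lemma 5.2.** *There are $a\in\mathbb Z$ and $c\in\mathbb T$ with $\psi(x)=ax+c$ a.e.*

*Proof.* For small real $t$, let $u_n$ be a stationary backward chain for $S$, and couple it synchronously to the chain starting at $u'_0=(x_0+t,y_0)$. Then $x'_n=x_n+p^{-n}t$ for all $n\in\mathbb Z$. Put $Z_n=\chi B(y'_n-y_n)$.

By (5.2), $\chi B(A_0-I)^d=0$. Let $F_0$ be the function (2.1) for $S$ and the character $\chi B$. By (2.2),
$$\nabla^dZ_n=(-1)^d\big[F_0(x_n+p^{-n}t)-F_0(x_n)\big].$$
We may therefore apply the gap lemma to $(\phi(u_n),\phi(u'_n))$ with this $Z$, with $R=0$, and with $\kappa=\|F_0'\|_\infty|t|$. Here
$$\zeta_n=\chi h(x_n+p^{-n}t)-\chi h(x_n).$$
Continuity of translation in measure, for $\psi$ and $\chi h$, shows that $\sup_n\mathbb P(n\text{ is bad})\to0$ as $t\to0$. So $\mathbb P(\sigma=\infty)\to1$ by (4.1).

Let $s_t(x)\in(-\frac12,\frac12]$ represent $\psi(x+t)-\psi(x)$, and write $s=s_t(x_0)$. On the event $\sigma=\infty$ we have $\psi(x'_n)=\psi(x_n)+p^{-n}s$ for all $n\ge0$. Summing $\nabla^d\zeta_n$ over $n\ge1$ shows that on this event
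$$\lim_{n\to\infty}\nabla^{d-1}\zeta_n=\nabla^{d-1}\zeta_0+(-1)^d\big[D_F(\psi\hat x,s)-D_{F_0}(\hat x,t)\big].$$
For fixed $t$ the sequence $\zeta_n$ tends to 0 in probability, so the limit is 0. Also $\nabla^{d-1}\zeta_0$ depends only on $x_0$ and $t$. Hence there is a function $c_t$ such that, with probability tending to 1 as $t\to0$,
$$D_F(\psi\hat x,s)-D_{F_0}(\hat x,t)=c_t(x_0)\pmod1. \tag{5.3}$$

To eliminate $c_t$, let $\tilde x$ be a second backward chain from $x_0$, conditionally independent of $\hat x$. Put
$$\Gamma=G_F(\psi\hat x)-G_F(\psi\tilde x),\qquad\Gamma_0=G_{F_0}(\hat x)-G_{F_0}(\tilde x).$$
Given $x_0$, the orbits $\psi\hat x$ and $\psi\tilde x$ are independent with law $\mathbb P_{\psi(x_0)}$. Since $\alpha(F)>0$, the slope has no atoms under this law, and so $\Gamma\ne0$ almost surely.

Subtract the two instances of (5.3) and use (3.1). With probability tending to 1,
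$$s\,(\Gamma+O(s))=t\,(\Gamma_0+O(t)).$$
We may read this as an equation between real numbers, because $s\to0$ in probability. Thus $s_t(x_0)/t\to\Gamma_0/\Gamma$ in probability. The limit is a.e. a function $a(x_0)$ of $x_0$ alone, since each $s_t(x_0)/t$ is. We have $s_{pt}(px)=ps_t(x)$ whenever $|s_t(x)|<1/2p$. Therefore $a(px)=a(x)$, and $a$ is constant.

Finally, fix $\tau\in\mathbb R$. Modulo 1,
$$\psi(p^nx+\tau)-\psi(p^nx)=p^ns_{\tau/p^n}(x)\longrightarrow a\tau\quad\text{in measure}.$$
The distribution of the left side does not depend on $n$. Hence $\psi(x+\tau)-\psi(x)=a\tau$ for a.e. $x$. Taking $\tau=1$ shows that $a$ is an integer, and then $\psi(x)-ax$ is a.e. constant. ∎

**Theorem 5.3** (rigidity). *Let $S$ and $T$ be unipotent skew products, with $S$ weakly mixing and $T$ strongly sheared. Every tree adapted factor map from $S$ to $T$ agrees almost everywhere with a map*
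$$\phi(x,y)=(ax+c,\;By+h(x)),$$
*where $a$ is an integer, $B$ is an integer matrix and $h$ is smooth. If $\phi$ is an isomorphism, then $a=\pm1$, the matrix $B$ is invertible over $\mathbb Z$, and $\phi$ is a smooth diffeomorphism.*

*Proof.* By Lemma 5.2, the right side $g$ of the last equation in (5.2) is smooth. For each character $\rho$,
$$\rho h(px)-\rho h(x)=\rho(A-I)h(x)+\rho g(x).$$
Lemma 3.4 and induction on the least $i$ with $\rho(A-I)^i=0$ show that every $\rho h$ is a.e. smooth. Hence so is $h$.

Since $\phi$ preserves Lebesgue measure, $a\neq0$ and $B$ maps $\mathbb T^{k_0}$ onto $\mathbb T^k$. Such a map is a.e. injective only if $|a|=1$ and $B$ is injective on $\mathbb T^{k_0}$. ∎

## 6. Natural extensions and filtrations

We next check that this rigidity is invisible to the natural extension and to the filtration. In this section $T$ is any unipotent skew product.

**Lemma 6.1.** *Suppose $\rho f$ is nondegenerate for every nonzero character $\rho$ with $\rho A=\rho$. Then $T$ is weakly mixing.*

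*Proof.* Let $g=\sum_\rho g_\rho(x)e(\rho y)$ be an eigenfunction with eigenvalue $e(c)$. Then
$$g_\rho(px)\,e(\rho f(x))=e(c)\,g_{\rho A}(x).$$
The $L^2$ norm of $g_\rho$ is thus constant along the $A$-orbit of $\rho$. If $g_\rho\ne0$, this orbit is finite, so $\rho A=\rho$ by unipotence. Then $|g_\rho|$ is constant, and the argument of $g_\rho$ makes $\rho f$ cohomologous to a constant modulo 1. By Lemmas 3.4 and 3.3, $\rho f$ is degenerate, so $\rho=0$. Hence $g$ is an eigenfunction of $x\mapsto px$, and is constant. ∎

**Theorem 6.2.** *If $T$ is weakly mixing, then its natural extension is Bernoulli, $T$ is exact, and the filtration $(T^{-n}\mathcal B)_{n\geq0}$ is isomorphic to that of $x\mapsto px$.*

*Proof.* Rudolph [Ru] proved that a weakly mixing compact group extension of a two-sided Bernoulli shift is Bernoulli. Applying this to each of the $k$ circle extensions proves the first assertion.

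Let $P$ be a finite partition measurable with respect to $\bigcap_nT^{-n}\mathcal B$, and let $Q$ be the partition by the first base $p$ digit of $x$. Pinsker's formula gives
$$\log p\ge h(T,P\vee Q)\ge h(T,P)+H(Q\mid T^{-1}\mathcal B)=h(T,P)+\log p.$$
So $P$ has zero entropy, and is trivial by the first assertion. Thus $T$ is exact.

For the last assertion we use Vershik's criterion [V], [ES]. It says that the filtration is standard if, for every $\varepsilon>0$ and all large $N$, there is a one-sided coupling with $u_0,u'_0$ independent of law $\lambda$ and $\mathbb E\operatorname{dist}(u_N,u'_N)\le\varepsilon$. Only the final time matters here, in contrast with Theorem 2.3.

Fix $\varepsilon$, and let $c$ be the measure of the open $\varepsilon$-ball in $\mathbb T^k$. Given $m\ge0$, call a pair *$m$-locked* if $A^{-m}(y'-y)$ lies in this ball and $\|x'-x\|\le p^{-m'}$. Here $m'=m'(m)$ is so large that $m$ synchronous steps take every $m$-locked pair to a pair at distance at most $3\varepsilon$.

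Let $g(u,u')$ be the probability that $m'$ synchronous steps from $(u,u')$ end in an $m$-locked pair. For fixed $x$, $x'$ and a fixed branch, the final fibre difference is a measure-preserving affine function of the initial one. So $\iint g=c$. Since $g$ is lower semicontinuous off the set $x'-x=\frac12$, it has a continuous minorant with integral greater than $c/2$.

Approximate this minorant uniformly by sums of products, and use exactness on each factor. For each $\delta>0$ we obtain $n=n(m,\delta)$ with the following property. From any random pair whose marginals are $\lambda$, take $n$ independent steps and then $m'$ synchronous steps. Then, outside an event of probability $\delta$, the conditional probability of ending $m$-locked, given the starting pair, exceeds $c/4$.

Choose $K$ with $(1-c/4)^K<\varepsilon$, and put $\delta=\varepsilon/K$. Define $m_0=0$ and $m_{i+1}=m_i+m'(m_i)+n(m_i,\delta)$. For $N\ge m_K$, make one attempt to become $m_i$-locked between times $N-m_{i+1}$ and $N-m_i$, for $i=K-1,\dots,0$. After the first success, stay synchronous. All attempts fail with probability at most $2\varepsilon$, so $\mathbb E\operatorname{dist}(u_N,u'_N)\le C\varepsilon$. ∎

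## 7. Linear shear

In this section $F$ is nondegenerate and
$$T(x,y,z)=T_{F,2}(x,y,z)=(px,\;y+F(x),\;z+y).$$
We show that $T$ is one-sided Bernoulli. The mean time that two points spend together now diverges only logarithmically, so we first need an exponential rate of equidistribution.

**Lemma 7.1.** *For each $l\in\mathbb Z$ there are $C,\gamma>0$ with the following property. For every $k\in\mathbb Z$ with $(k,l)\ne(0,0)$, every $g\in C^1(\mathbb T)$, and every starting point of the backward chain,*
$$\big|\mathbb E\,g(x_n)\,e(ky_n+lz_n)\big|\le C(1+|k|)\,\|g\|_{C^1}\,e^{-\gamma n}.$$

*Proof.* Let $\mathcal L_bg(x)=p^{-1}\sum_{px'=x}e(bF(x'))g(x')$. We have $y_n=y_{n-1}-F(x_n)$ and $z_n=z_{n-1}-y_n$. So the left side is $|\mathcal L_{b_n}\cdots\mathcal L_{b_1}g(x_0)|$, where $b_i=li-k$. With $K=2\pi\|F'\|_\infty$,
$$\|\mathcal L_bg\|_\infty\le\|g\|_\infty,\qquad\|(\mathcal L_bg)'\|_\infty\le p^{-1}\big(K|b|\,\|g\|_\infty+\|g'\|_\infty\big). \tag{7.1}$$
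Put $B=\max_{i\le n}|b_i|$, and suppose first that $B$ exceeds a large constant $B_0$ depending on $l$. None of the operators $\mathcal L_{b_i}$ increases the norm
$$\|g\|_*=\max\big(\|g\|_\infty,\;\|g'\|_\infty/KB\big).$$
As $b_i$ is linear in $i$, there are at least $n/4$ consecutive indices with $|b_i|\ge B/2$.

Fix $0<\alpha<\alpha(F)$, and put $m=\lfloor\frac12\log_pB\rfloor$ and $m_1=\lceil2\log_pB\rceil$. We claim that any $m+2m_1$ consecutive operators from this range contract $\|\cdot\|_*$ by a factor $CB^{-\alpha/16}$.

Let $\|g\|_*\le1$, and let $h$ be its image under the first $m$ of these operators. Then
$$h(x)=p^{-m}\sum_v e(\Phi_v(x))\,g(x_m^v),$$
where $v$ runs over the inverse branches $x\mapsto(x_1^v,\dots,x_m^v)$. If $b$ is one of the frequencies used and $G_v=\sum_{j\le m}p^{-j}F'(x_j^v)$, then
$$\Phi_v'=bG_v+O(|l|m),\qquad\Phi_v''=O(B).$$
Let $I$ be an interval of length $p^{m/2}/B\le B^{-3/4}$. On $I$, replace $g(x^v_m)$ by its value at the centre, and replace $\Phi_v$ by an affine function with slope $bG_v$, evaluated at the centre. This changes $h$ by $O(p^{-m/2})$. Expanding the square, the mean of $|h|^2$ over $I$ is at most
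$$Cp^{-m}+Cp^{-2m}\sum_{v,v'}\min\Big(1,\frac1{p^{m/2}|G_v-G_{v'}|}\Big).$$
Each $G_v$ is within $Mp^{-m}$ of the slopes of the orbits extending $v$. So the proportion of pairs with $|G_v-G_{v'}|\le p^{-m/4}$ is at most $Cp^{-\alpha m/4}$. Every other term is at most $p^{-m/4}$. It follows that
$$\int|h|\le Cp^{-\alpha m/8}\le CB^{-\alpha/16}.$$
The function $|h|$ is $KB$-Lipschitz. After $m_1$ more operators, the supremum norm is therefore at most
$$\|\mathcal L_0^{m_1}|h|\|_\infty\le\int|h|+KBp^{-m_1}\le CB^{-\alpha/16}.$$
By (7.1), another $m_1$ operators give the same bound for $\|\cdot\|_*$. This proves the claim.

For $B_0$ large, each such block has length at most $5\log_pB$ and contracts by $B^{-\alpha/32}$. The total contraction is thus at most $B^{\alpha/32}p^{-\alpha n/640}$. Since $B\le|k|+|l|n$, this suffices.

If $B\le B_0$, then either $n$ is bounded, or $l=0$ and $0<|k|\le B_0$. In the latter case (7.1) makes $\mathcal L_k$ quasi-compact on $C^1$, with spectral radius at most 1. An eigenfunction with eigenvalue of modulus 1 would have constant modulus, and its argument would make $kF$ cohomologous to a constant modulo 1. Lemma 3.3 excludes this. So these finitely many operators have spectral radius less than 1. ∎

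For a pair of points write $\Delta=x'-x$, $w=y'-y$ and $v=z'-z$. The norm $\|\cdot\|_{\rm Lip}$ below includes the supremum norm.

**Corollary 7.2.** *For each trigonometric polynomial $P$ there are $C,\gamma>0$ such that, for the independent coupling from any starting pair and any Lipschitz $\Psi$ on $\mathbb T^3$,*
$$\Big|\mathbb E\,\Psi(x_n,x'_n,w_n)P(v_n)-\int\Psi\int P\Big|\le C\|\Psi\|_{\rm Lip}\,e^{-\gamma n}.$$

*Proof.* Replace $\Psi$ by its Fejér mean of order $e^{cn}$, at a cost of $C\|\Psi\|_{\rm Lip}e^{-cn/2}$. The expectation of each resulting character factors over the two chains. If the character involves $w$ or $v$, Lemma 7.1 bounds it by $Ce^{2cn}e^{-\gamma n}$. If it involves only $x$ and $x'$ and is nontrivial, its expectation vanishes when $e^{cn}<p^n$. There are $O(e^{3cn})$ characters, so it is enough to take $c$ small. ∎

**Theorem 7.3.** *If $F$ is nondegenerate, then $T_{F,2}$ and $T_{F,1}$ are one-sided Bernoulli.*

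*Proof.* The case $d=1$ follows from the case $d=2$, since a coupling projects to the factor. Fix a small $\varepsilon>0$, and call a pair *close* if $\|\Delta\|,\|w\|,\|v\|\le3\varepsilon$. We construct a coupling that is close for all but a fraction $\varepsilon$ of the time.

Choose a real trigonometric polynomial $P\le1_{[-\varepsilon,\varepsilon]}$ with $\int P\ge\varepsilon$, and let $\gamma$ be its rate in Corollary 7.2. We will choose $\eta>0$ small, and then an integer $L$ large. Put $W=M+1$ and $K=\lceil\eta^{-3/2}\rceil$, and assume $W\eta\le\varepsilon$.

*An entry set with long return times.* Let $\Sigma=\{(x,x'):\eta/2\le\Delta\le\eta\}$, which has area $\eta/2$. For $i\ge1$, let $\Sigma_i$ be the set of $(x,x')\in\Sigma$ with
$$(p^ix,p^ix')\in\Sigma\qquad\text{and}\qquad\Big\|\sum_{j<i}\big[F(p^jx')-F(p^jx)\big]\Big\|\le2W\eta.$$
The first condition alone gives $\lambda(\Sigma_i)\le C\eta^2$. Indeed, it defines a null set if $p^i\eta<1$, and otherwise it confines $\Delta$ to $O(p^i\eta)$ intervals of length $p^{-i}\eta/2$.

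For large $i$ there is a better bound. The area $\lambda(\Sigma_i)$ is the integral, over $(x_0,x'_0)\in\Sigma$, of the probability that $i$ independent steps starting with $w_0=0$ end in $\Sigma\times\{\|w\|\le2W\eta\}$. Apply Corollary 7.2, with the constant polynomial 1, to a Lipschitz majorant of the indicator of this set. The probability is at most $C\eta^2+C\eta^{-1}e^{-\gamma_0i}$, where $C$ and $\gamma_0>0$ do not depend on $\eta$. So $\lambda(\Sigma_i)\le C\eta^3$ for $i\ge C\log(1/\eta)$, and
$$\sum_{i\le K}\lambda(\Sigma_i)\le C\eta^2\log(1/\eta)+C\eta^{3/2}\le\eta/4$$
for small $\eta$. Let $\Omega$ be the interior of $\Sigma$ with the closed sets $\Sigma_1,\dots,\Sigma_K$ removed. Choose a Lipschitz function $0\le\omega\le1_\Omega$ with $\int\omega\ge\eta/8$, and put
$$E=\{(x,x')\in\Omega,\ \|w\|\le W\eta,\ \|v\|\le\varepsilon\}.$$
By construction, a pair of backward orbits visits $E$ at most once in any $K$ consecutive times.

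*The time spent close.* Run the synchronous coupling from a pair in $E$, and write $D=D_F(\hat x,\Delta)$. Then
$$\|w_n-(w-D)\|\le M\eta p^{-n},\qquad\|v_n-v+n(w-D)\|\le M\eta.$$
If $\|w-D\|\le\eta$, the pair is therefore close for all $n\le\varepsilon/\|w-D\|$. Stop at the first time the pair is not close, or after $L$ steps. The number of steps taken is at least $\varphi(w-D)$, where
$$\varphi(s)=\big(\min(L,\varepsilon/\|s\|)-\varepsilon/\eta\big)^+.$$
This function vanishes for $\|s\|\ge\eta$, and its integral is $2\varepsilon\log(\eta L/\varepsilon)$. Set
$$\Psi(x,x',w)=\omega(x,x')\,\mathbb E_x\,\varphi\big(w-D_F(\hat x,\Delta)\big).$$
Then $\Psi$ vanishes unless $(x,x')\in\Omega$ and $\|w\|\le W\eta$. So $\Psi(x,x',w)P(v)$ is at most $1_E$ times the expected number of steps taken. Moreover,
$$\int\Psi\ge\tfrac14\,\eta\,\varepsilon\log(\eta L/\varepsilon),\qquad\|\Psi\|_{\rm Lip}\le C(\varepsilon,\eta)L^2.$$

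*The coupling.* Let $n_L=\lceil(3/\gamma)\log L\rceil$. A *cycle*, started from any pair, runs the independent coupling until the pair lies in $E$ at some time in $[n_L,n_L+K)$, or until time $n_L+K$. If it enters $E$ in this way, it continues synchronously and stops as above. Then a new cycle begins.

A cycle contains at most $n_L+K$ times that are not close. The $K$ possible entry events are disjoint, and Corollary 7.2 applies at each of the $K$ times with error $O(1/L)$. For large $L$, the expected length of a cycle is therefore at least
$$K\Big(\int\Psi\int P-O(1/L)\Big)\ge\tfrac18\,\varepsilon^2\eta^{-1/2}\log L.$$
Choose $\eta$ so that also $\frac18\varepsilon^2\eta^{-1/2}\ge4/(\gamma\varepsilon)$. Then choose $L$ so large that $n_L+K\le(4/\gamma)\log L$. Every cycle now has conditional expected length at least $(n_L+K)/\varepsilon$.

Cycles have bounded length. By optional stopping, the expected number begun by time $N$ is at most $\varepsilon N/(n_L+K)+O(1)$. So the expected number of times up to $N$ that are not close is at most $\varepsilon N+O(1)$. Hence $\limsup_N\bar t_N\le C\varepsilon$, uniformly in the starting pair, and Theorem 2.3 applies. ∎

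## 8. Examples of rigid skew products

It remains to produce functions with $\alpha(F)>1/2$. We give a generic supply and an explicit example.

**Lemma 8.1.** *For every $p\ge2$ and $2\le r<\infty$, the inequality $\alpha(F)>1/2$ holds on an open dense subset of $C^r(\mathbb T)$.*

*Proof.* For $R>\|F'\|_\infty$, let $N_m$ be the maximum, over $x_0$ and $a$, of the number of branches $(x_1,\dots,x_m)$ with
$$\Big|\sum_{j\le m}p^{-j}F'(x_j)-a\Big|\le\frac{R\,p^{-m}}{p-1}.$$
Nakano, Tsujii and Wittsten show that $\lim N_m^{1/m}$ exists and does not depend on $R$. They prove [NTW, Theorem 1] that for each $\varrho>1$ this limit is less than $\varrho$ on an open dense subset of $C^r(\mathbb T)$. Take $\varrho=p^{1/4}$ and $R=5\|F'\|_\infty$. The left side of (3.2) is at most $p^{-m}N_m$, so (3.2) holds with $\alpha=3/4$ for large $m$. ∎

This open dense set contains trigonometric polynomials, so there are real analytic examples for every $p$. The next example does not depend on [NTW].

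**Lemma 8.2.** *If $p$ is sufficiently large, then $\alpha(\cos2\pi x)\ge3/5$.*

*Proof.* We verify (3.2) with $m=2$. Put $s_j=\sin2\pi x_j$. The event in (3.2) implies
$$|s_2-b|\le10/p,\qquad b=p(a'-s_1),$$
where $a'$ is a constant. Given $x_{j-1}$, the point $x_j$ is uniform on $p$ equally spaced points. So $s_j$ falls in an interval $J$ with conditional probability at most $C(|J|^{1/2}+1/p)$. If $J$ is at distance at least $\tau$ from $\pm1$, the bound improves to $C(|J|\tau^{-1/2}+1/p)$.

The probability that $b$ is within $p^{-1/2}$ of $\pm1$ is at most $Cp^{-3/4}$. In that case the condition on $s_2$ has conditional probability at most $Cp^{-1/2}$. Otherwise we still need $|b|\le2$, which has probability at most $Cp^{-1/2}$, and the condition on $s_2$ has conditional probability at most $Cp^{-3/4}$. The total is at most $Cp^{-5/4}$, which is less than $p^{-6/5}$ for large $p$. ∎

**Theorem 8.3.** *Let $F$ be smooth and not cohomologous to a constant, so that $\alpha(F)>0$.*

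1. *For every $d$, the map $T_{F,d}$ has a Bernoulli natural extension and a standard filtration.*
2. *If $d\le2$, then $T_{F,d}$ is one-sided Bernoulli.*
3. *If $d>1+1/\alpha(F)$, then $T_{F,d}$ is not one-sided Bernoulli. Every measurable isomorphism between it and a unipotent skew product is a.e. a smooth diffeomorphism. The maps $T_{tF,d}$, $t>0$, are pairwise nonisomorphic.*

*The third case covers all $d\ge3$ when $F$ lies in the open dense set of Lemma 8.1, and when $F=\cos2\pi x$ and $p$ is large.*

*Proof.* The characters fixed by the Jordan block are the multiples of the first coordinate. So $T_{F,d}$ is weakly mixing by Lemma 6.1, and Theorem 6.2 gives (1). Theorem 7.3 gives (2). In case (3) the map is strongly sheared, so Corollary 4.4 and Theorem 5.3 apply.

Finally, suppose $\phi$ is an isomorphism from $T_{sF,d}$ to $T_{tF,d}$. Its matrix $B$ commutes with the Jordan block, so it acts on the first coordinate by a sign. The first component of (5.2) is then
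$$h_1(px)-h_1(x)=tF(ax+c)\mp sF(x),$$
with $h_1$ smooth, $a=\pm1$ and $pc=c$. Passing to slopes gives $t\operatorname{osc}_F(ax+c)=s\operatorname{osc}_F(x)$. Taking maxima gives $s=t$. ∎

The Jordan block can be replaced by any unipotent matrix whose powers grow at least quadratically.

**Theorem 8.4.** *Let $A\in GL_k(\mathbb Z)$ be unipotent with $(A-I)^2\ne0$, and let $2\le r<\infty$. For $f$ in an open dense subset of $C^r(\mathbb T,\mathbb R^k)$, the map $(x,y)\mapsto(px,Ay+f(x))$ has a Bernoulli natural extension and a standard filtration, but is not one-sided Bernoulli. Every measurable isomorphism between it and a unipotent skew product is a.e. a $C^r$ diffeomorphism.*

*Proof.* Choose $\chi$ with $\chi(A-I)^2\ne0$ and $\chi(A-I)^3=0$. The vectors $\chi$, $\chi(A-I)$ and $\chi(A-I)^2$ are linearly independent. So the continuous linear map $f\mapsto F_\chi$ of (2.1), with $d=3$, is onto $C^r(\mathbb T)$, and hence open. By Lemma 8.1, the skew product is strongly sheared for an open dense set of $f$.

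Fix $k+1$ periodic orbits of $x\mapsto px$. For an open dense set of $f$, the averages of $f$ over these orbits are affinely independent. Then for each $\rho\ne0$ the averages of $\rho f$ are not all equal, so $\rho f$ is nondegenerate. Now apply Lemma 6.1, Theorem 6.2, Corollary 4.4 and Theorem 5.3. ∎

When $\alpha(F)>1/2$, the map $T_{F,3}$ is a weakly mixing circle extension of the one-sided Bernoulli map $T_{F,2}$. Thus Rudolph's theorem on isometric extensions fails for endomorphisms, even in the real analytic category, and the summability hypothesis in [HR1, Theorem 6.4] cannot be removed. Theorem 7.3 shows that four is the least dimension in which our family contains such examples. We do not know whether a volume preserving example of another kind exists in dimension two or three.

## References

[BK] S. Banerjee and W. S. Kendall, Coupling the Kolmogorov diffusion: maximality and efficiency considerations, *Adv. in Appl. Probab.* **48A** (2016), 15–35.

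[BH] H. Bruin and J. Hawkins, Rigidity of smooth one-sided Bernoulli endomorphisms, *New York J. Math.* **15** (2009), 451–483.

[D] D. Dolgopyat, On decay of correlations in Anosov flows, *Ann. of Math.* **147** (1998), 357–390.

[ES] M. Émery and W. Schachermayer, On Vershik's standardness criterion and Tsirelson's notion of cosiness, *Séminaire de Probabilités XXXV*, Lecture Notes in Math. **1755** (2001), 265–305.

[F] F. Faure, Semiclassical origin of the spectral gap for transfer operators of a partially expanding map, *Nonlinearity* **24** (2011), 1473–1498.

[HH] D. Heicklen and C. Hoffman, Rational maps are $d$-adic Bernoulli, *Ann. of Math.* **156** (2002), 103–114.

[H] C. Hoffman, An endomorphism whose square is Bernoulli, *Ergodic Theory Dynam. Systems* **24** (2004), 477–494.

[HR1] C. Hoffman and D. Rudolph, Uniform endomorphisms which are isomorphic to a Bernoulli shift, *Ann. of Math.* **156** (2002), 79–101.

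[HR2] C. Hoffman and D. Rudolph, A dyadic endomorphism which is Bernoulli but not standard, *Israel J. Math.* **130** (2002), 365–379.

[KRV] A. Kanigowski, F. Rodriguez Hertz and K. Vinhage, On the non-equivalence of the Bernoulli and $K$ properties in dimension four, *J. Mod. Dyn.* **13** (2018), 221–250.

[Le] C. Leuridan, Linear toral endomorphisms, exactness, Bernoulliness and generators, arXiv:2610.01642.

[Li] A. N. Livšic, Cohomology of dynamical systems, *Math. USSR Izv.* **6** (1972), 1278–1301.

[M] E. Mihailescu, Higher dimensional expanding maps and toral extensions, *Proc. Amer. Math. Soc.* **141** (2013), 3467–3475.

[NTW] Y. Nakano, M. Tsujii and J. Wittsten, The partial captivity condition for U(1) extensions of expanding maps on the circle, *Nonlinearity* **29** (2016), 1917–1925.

[O] D. Ornstein, Bernoulli shifts with the same entropy are isomorphic, *Adv. Math.* **4** (1970), 337–352.

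[Ra] M. Ratner, Rigidity of horocycle flows, *Ann. of Math.* **115** (1982), 597–614.

[Ru] D. Rudolph, Classifying the isometric extensions of a Bernoulli shift, *J. Analyse Math.* **34** (1978), 36–60.

[SS] M. Shub and D. Sullivan, Expanding endomorphisms of the circle revisited, *Ergodic Theory Dynam. Systems* **5** (1985), 285–289.

[T] M. Tsujii, Decay of correlations in suspension semi-flows of angle-multiplying maps, *Ergodic Theory Dynam. Systems* **28** (2008), 291–317.

[V] A. M. Vershik, Theory of decreasing sequences of measurable partitions, *St. Petersburg Math. J.* **6** (1995), 705–761.
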